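\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\si}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OSO}{\Omega^{SO}}
\newcommand{\OSp}{\Omega^{Spin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Positive scalar curvature and the bordism of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Rosenberg's conjecture on positive scalar curvature for oriented manifolds with non-spin universal cover whose fundamental group is a symmetric group. For spin manifolds with these fundamental groups, in dimension at least five, we show that the Yamabe invariant is non-negative and that the existence of positive scalar curvature is decided at the prime two. The proofs go by induction over products and wreath products, and apply to the automorphism group of any finite tree.
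\end{abstract}

\maketitle

\section{Introduction}

We show that a closed oriented manifold of dimension at least five carries a metric of positive scalar curvature if its universal cover is not spin and its fundamental group is a symmetric group $\si_n$. Rosenberg conjectured this conclusion for finite fundamental groups \cite{Rose86, Rose91, Rose07}, and we settle the conjecture for all $n$ and in all of these dimensions. We also show that spin manifolds with the same fundamental groups have non-negative Yamabe invariant. The arguments are inductive, and they run over a larger class of groups.

\begin{definition}
The tree groups form the smallest class of finite groups which contains the trivial group and is closed under direct products and under the wreath products $G \mapsto G \wr \si_n = G^n \rtimes \si_n$.
\end{definition}

The name refers to Jordan's theorem that these are the automorphism groups of finite trees. They include the symmetric groups, their Young subgroups, their Sylow two-subgroups, and the hyperoctahedral groups.

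\begin{theorem}\label{T:nonspin}
Let $M$ be a closed connected oriented smooth manifold of dimension at least five whose fundamental group is a tree group. If the universal cover of $M$ is not spin, then $M$ admits a metric of positive scalar curvature.
\end{theorem}

Spin manifolds are subject to obstructions from the Dirac operator. Recall that the Yamabe invariant $\sigma(M)$ is the supremum, over conformal classes, of the infimum of the normalized total scalar curvature. It is positive exactly when $M$ admits positive scalar curvature.

\begin{theorem}\label{T:spin}
Let $M$ be a closed connected spin manifold of dimension at least five whose fundamental group is a tree group. Then $\sigma(M) \geq 0$. Moreover, $M$ admits a metric of positive scalar curvature if and only if the covering space belonging to a Sylow two-subgroup does.
\end{theorem}

In particular $\sigma(M) = 0$ whenever an index obstruction of such a manifold is non-zero. We do not prove that the index obstructions are the only ones, which is the Gromov--Lawson--Rosenberg conjecture for these spin manifolds. Theorem~\ref{T:spin} leaves its two-primary part undecided. Nor do we treat non-orientable manifolds, or non-spin manifolds with spin universal cover.

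Both theorems follow from a statement about bordism.

\begin{theorem}\label{T:bordism}
Let $G$ be a tree group.
\begin{enumerate}
\item For $m \geq 3$, every class in $\OSO_m(BG)$ is represented by a manifold of positive scalar curvature.
\item Every class of odd order in $\OSp_m(BG)$ is represented by a manifold of positive scalar curvature.
\item For $m \geq 5$, the group $\OSp_m(BG)$ is generated by connected manifolds with non-negative Yamabe invariant.
\end{enumerate}
\end{theorem}

The bound in the first statement is sharp, since $H_1(B\si_4)$ and $H_2(B\si_4)$ are non-zero while the only connected oriented manifold of positive scalar curvature in those dimensions is the two-sphere.

We treat the prime two first. Homology classes of order two come from elementary abelian subgroups, but the symmetric groups also have torsion of arbitrarily large two-power order. We represent this higher torsion using two gluing constructions, one for products of groups and one for wreath squares. The second is a geometric form of the Bockstein of a Pontrjagin square.

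At an odd prime it does not help to pass to a Sylow subgroup, since its homology contains toral classes, which are the standard difficulty in this subject. We show instead that free actions representing odd torsion bound actions whose fixed sets have codimension at least three. At the end of the paper we represent two-primary spin bordism by flat torus bundles, which gives the result on the Yamabe invariant.

The existence question for positive scalar curvature was settled for simply connected manifolds of dimension at least five by Gromov and Lawson \cite{GrLa80} and Stolz \cite{Stol92}. For finite fundamental groups, Kwasik and Schultz \cite{KwSc90} introduced transfer methods, and Botvinnik, Gilkey and Stolz \cite{BGS97} treated spin manifolds when the group has periodic cohomology. The work closest to ours is that of Botvinnik and Rosenberg \cite{BoRo02, BoRo05} and Joachim \cite{Joac04} on elementary abelian groups, and that of Hanke \cite{Hank21} on abelian groups of odd order. At odd primes those results exclude toral classes. Non-negativity of the Yamabe invariant is due to Petean \cite{Pete00} for simply connected manifolds. It was extended in \cite{BoRo02} to groups with abelian Sylow subgroups, assumed of odd order in the spin case. To our knowledge, the published results reach $\si_n$ only for small $n$, where the Sylow subgroups are abelian or of rank at most two. On the algebraic side we depend on the description of the homology of wreath products by Nakaoka \cite{Naka61} and Quillen \cite{Quil71}.

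\tableofcontents

\section{Review of positive bordism classes}

All groups $G$ are finite, and homology has integer coefficients unless we say otherwise. We write $\Omega$ for either $\OSO$ or $\OSp$, and $p$-torsion means torsion of $p$-power order.

\begin{definition}
A class in $\Omega_m(BG)$ is positive if it is represented by a closed manifold of positive scalar curvature, possibly empty or disconnected. A class in $H_m(BG)$ is positive if it is the image of a positive class in $\OSO_m(BG)$.
\end{definition}

Positive classes form subgroups, which are preserved by transfers and by maps induced by homomorphisms. Surgery gives the following reduction.

\begin{theorem}[See \cite{RoSt01} and Section~2 of \cite{BoRo02}]\label{T:surgery}
Let $M$ be a closed connected manifold of dimension $m \geq 5$ with fundamental group $G$. Let $\Omega = \OSp$ if $M$ is spin, and $\Omega = \OSO$ if $M$ is oriented with non-spin universal cover. Then $M$ admits positive scalar curvature if and only if $[M] \in \Omega_m(BG)$ is positive. Also, $\sigma(M) \geq 0$ if and only if $[M]$ lies in the subgroup generated by connected manifolds with non-negative Yamabe invariant.
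\end{theorem}

\begin{theorem}[Jung, Stolz; see Theorem~4.11 of \cite{RoSt01}, and \cite{Fuhr13}]\label{T:jung}
The kernel of $\OSO_m(BG) \to H_m(BG)$ consists of positive classes.
\end{theorem}

We use three further standard facts.
\begin{itemize}
\item[(A)] The group $\Omega_m(BG)$ is the direct sum of $\Omega_m(\mathrm{pt})$ and a finite group, whose order involves only primes dividing $|G|$. Once two is inverted, spin and oriented bordism agree, and their coefficients are torsion-free and lie in degrees divisible by four.
\item[(B)] Localized at two, $MSO$ is a wedge of Eilenberg--Mac\,Lane spectra (see \cite{CoFl64}). So for a two-group $P$ and $m > 0$, the map $\OSO_m(BP) \to H_m(BP)$ has an additive section $s$.
\item[(C)] For a finite covering of $BG$ of degree prime to $p$, transfer followed by projection is an automorphism of $\Omega_m(BG)_{(p)}$, because it acts as the degree on the Atiyah--Hirzebruch spectral sequence. In particular, every $p$-torsion class comes from a $p$-torsion class of any subgroup of index prime to $p$.
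\end{itemize}

Next we record what we need about tree groups. They are exactly the automorphism groups of finite rooted forests with colored vertices. Indeed, deleting the root of a tree does not change its automorphisms, a union of forests with disjoint sets of colors gives a direct product, and $n$ copies of one tree give a wreath product with $\si_n$. When a group $H$ acts on a finite set $I$ and $f$ is a function on $I$, we let $H_f$ denote the stabilizer of $f$.

\begin{lemma}\label{L:tree}
Let $G$ be a tree group and $p$ a prime. Then $G$ has a subgroup $G'$ of index prime to $p$ which is built from the trivial group by direct products and wreath products with $\si_p$. If $G'$ is non-trivial, then $G' \cong (\si_p)^I \rtimes H$ for a non-empty $H$-set $I$ such that all the groups $H_f$, including $H$, are tree groups.
\end{lemma}

\begin{proof}
The first assertion passes to direct products. For $G \wr \si_n$, let $n = \sum a_k p^k$ be the expansion in base $p$, and take the product over $k$ of $a_k$ copies of $G' \wr \si_p \wr \cdots \wr \si_p$, with $k$ wreath products.

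For the second assertion we arrange inductively that $H$ is the automorphism group of a colored rooted forest and that $I$ is an invariant set of vertices. Then $H_f$ is the automorphism group of the same forest with a finer coloring. For $\si_p$ itself we take a single vertex. To multiply by a further group we add a forest for that group, in new colors. To pass from $G'$ to $G' \wr \si_p$ we join the forest to a new root, and take $p$ copies of the resulting tree and of $I$.
\end{proof}

\section{Gluing constructions for Bocksteins}

\begin{definition}
A $q$-pair of dimension $d$ over a space $X$ consists of a compact oriented $d$-manifold $Y$ and a closed oriented $(d-1)$-manifold $Z$, both mapping to $X$, with an identification over $X$ of $\partial Y$ with $q$ disjoint copies $Z^{(1)}, \ldots, Z^{(q)}$ of $Z$. The pair is positive if $Z$ admits positive scalar curvature.
\end{definition}

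Nothing is asked of the curvature of $Y$. We choose fundamental chains for $Y$ and $Z$ compatibly, so that their images $y$ and $z$ in the singular chains of $X$ satisfy $\partial y = qz$.

\begin{definition}
Let $(Y,Z)$ be a $q$-pair of dimension $d$ over $X$, and let $(Y',Z')$ be a $q'$-pair over $X'$, where $q$ divides $q'$. Their bracket is the closed manifold over $X \times X'$ obtained by gluing $q'/q$ copies of $Y \times Z'$ to one copy of $Z \times Y'$, along $q'$ copies of $Z \times Z'$. It is oriented so as to represent the cycle
$$ (q'/q)\, y \otimes z' + (-1)^d z \otimes y'. $$
\end{definition}

For the second construction, let $(Y,Z)$ be a $q$-pair of dimension $d$ over $BP$, with $q$ and $d$ both even. Form its bracket with itself,
$$ \hat N = (Y \times Z) \cup (Z \times Y), $$
by gluing $Z^{(i)} \times Z$ to $Z \times Z^{(i + q/2)}$ through the identity of $Z \times Z$, with indices taken modulo $q$. Exchanging the two factors is an involution of $\hat N$. It is free because of the shift by $q/2$. Since $d$ is even, both halves carry their product orientations, and the involution preserves orientation. The map $\hat N \to BP \times BP$ is equivariant.

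\begin{definition}
The square of $(Y,Z)$ is the quotient $N$ of $\hat N$ by this involution. It is a closed oriented manifold of dimension $2d-1$ over $B(P \wr \si_2)$.
\end{definition}

By construction the transfer of $[N]$ to $P \times P$ is represented by $y \otimes z + z \otimes y$. The square is modeled on Browder's formula for the higher Bockstein of a square \cite{Brow61}. The following lemma is due to Botvinnik and Rosenberg \cite{BoRo02} for brackets, and their argument adapts to squares.

\begin{lemma}\label{L:glue}
Brackets and squares of positive pairs admit positive scalar curvature.
\end{lemma}

\begin{proof}
Let $g$ and $g'$ be metrics of positive scalar curvature on $Z$ and $Z'$. Extend them to metrics $h$ and $h'$ on $Y$ and $Y'$ which are products near the boundary. For small $\varepsilon$, the metrics $h + \varepsilon^2 g'$ on $Y \times Z'$ and $\varepsilon^2 g + h'$ on $Z \times Y'$ have positive scalar curvature. Their boundary metrics are joined by a path of metrics $a^2 g + b^2 g'$, all of positive scalar curvature. Traversed slowly enough, such a path defines a metric of positive scalar curvature on a cylinder, by Lemma~3 of \cite{GrLa80}. Inserting these cylinders gives the metric on the bracket.

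The square is obtained from $Y \times Z$ by gluing $Z^{(i)} \times Z$ to $Z^{(i+q/2)} \times Z$, for $1 \leq i \leq q/2$, through the exchange of factors. We use $h + \varepsilon^2 g$ on $Y \times Z$. Each gluing then compares $g + \varepsilon^2 g$ with $\varepsilon^2 g + g$, and we insert a cylinder as before.
\end{proof}

\section{Elementary abelian groups after Botvinnik, Rosenberg and Joachim}

The starting point at the prime two is the following known result \cite{BoRo02, BoRo05, Joac04}. We include a short proof by brackets.

\begin{proposition}\label{P:elem}
If $V$ is an elementary abelian two-group and $m \geq 3$, then every class in $H_m(BV)$ is positive.
\end{proposition}

\begin{proof}
For $v \in V$ let $v^{[j]} \in H_j(BV;\F_2)$ be the class of $\R P^j$, mapped to $BV$ through $v$. The Pontrjagin ring $H_*(BV;\F_2)$ is the divided power algebra on $V$. So it is generated by the classes $v^{[2^j]}$, and $(u+v)^{[j]} = \sum_i u^{[i]} v^{[j-i]}$. The Bockstein $\beta$ is the derivation with $\beta v^{[2k]} = v^{[2k-1]}$ and $\beta v^{[2k-1]} = 0$ for $k \geq 1$. In positive degrees, reduction modulo two identifies $H_*(BV)$ with the image of $\beta$. Let $R$ be the graded subspace of classes $a$ such that $\beta a$ is positive. We must show that $R$ contains all classes of degree at least four.

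First, $R$ is a subring. Given homogeneous $a \in R$, Theorem~\ref{T:jung} lets us represent $s(\beta a)$ by a manifold $Z$ of positive scalar curvature, which we take empty if $\beta a = 0$. Twice this bordism class is zero, so we obtain a positive $2$-pair $(Y,Z)$. The mod-two class of $Y$ differs from $a$ by the reduction of an integral class, so after adding a closed manifold to $Y$ the two agree. The bracket of the pairs for $a$ and $a'$, pushed forward by the addition of $V$, represents $a\, \beta a' + a' \beta a = \beta(aa')$. Thus $aa' \in R$ by Lemma~\ref{L:glue}.

Odd-dimensional projective spaces show that $v^{[j]} \in R$ for $j \neq 2$. We claim that for all $u,v,w \in V$ and $k \geq 1$ the classes
$$ u^{[2]} v^{[2k]}, \qquad u^{[2]} v w, \qquad u^{[2]} v^{[2]} w^{[2]} $$
also lie in $R$.

For the first, let $L$ be the tautological line bundle over $\R P^2$, and consider the projective bundle of $L \oplus \R^{2k-1}$. It is orientable, and it is locally a Riemannian product of $S^2$ and $\R P^{2k-1}$, so it has positive scalar curvature. Its mod-two cohomology is $\F_2[x,t]/(x^3, t^{2k} + xt^{2k-1})$. Mapped to $BV$ by $x \otimes u + t \otimes v$, it represents
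$$ u^{[2]} v^{[2k-1]} + u v^{[2k]} + v^{[2k+1]} = \beta(u^{[2]} v^{[2k]}) + v^{[2k+1]}, $$
and $v^{[2k+1]}$ is positive. For the second, $\beta(u^{[2]}vw) = uvw$ is the sum of the classes $e^{[3]}$, where $e$ runs over the seven sums of one or more of $u,v,w$. For the third, expand $u^{[2]}(v+w)^{[4]}$. Besides the class in question and classes of the first kind, we meet only $u^{[2]}v^{[3]}w$ and $u^{[2]}vw^{[3]}$. Their Bocksteins are represented by $\R P^3 \times S^1 \times S^1$.

Now take a monomial of degree at least four in the classes $v^{[2^j]}$. Unless it has exactly one factor of degree two, we may group its factors of degree two in twos and threes. If it has exactly one, we group that with a factor of degree at least four or with two factors of degree one. In each case the monomial is a product of elements of $R$.
\end{proof}

\begin{corollary}\label{C:ordertwo}
If $H_*(BP;\F_2)$ is spanned by classes from elementary abelian subgroups of $P$, then every class of order two in $H_m(BP)$ with $m \geq 3$ is positive.
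\end{corollary}

\begin{proof}
Such a class is the integral Bockstein of a mod-two class, and so is a sum of integral classes from elementary abelian subgroups.
\end{proof}

\section{The prime two through wreath squares}

\begin{definition}
A finite two-group $P$ is admissible if
\begin{itemize}
\item[(i)] $P$ is generated by involutions and $2H_2(BP) = 0$;
\item[(ii)] $H_*(BP;\F_2)$ is spanned by classes from elementary abelian subgroups;
\item[(iii)] every class in $H_m(BP)$ with $m \geq 3$ is positive.
\end{itemize}
\end{definition}

\begin{theorem}\label{T:two}
If $P$ and $P'$ are admissible, then so are $P \times P'$ and $P \wr \si_2$.
\end{theorem}

We first choose a small model for the chains of an admissible group $P$. Write the reduced homology of $BP$ as a direct sum of cyclic groups, the $i$th of order $q_i$ and degree $d_i - 1$. By (i) we have $q_i = 2$ when $d_i \leq 3$, and we may take the generators in degree one to be classes of involutions $t_i$. Let $K_i$ be the free chain complex with generators $y_i$ in degree $d_i$ and $z_i$ in degree $d_i - 1$, and with $\partial y_i = q_i z_i$.

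When $d_i = 2$, we map $K_i$ to the chains of $BP$ by the cells of $\R P^2 \subset B\langle t_i \rangle$. When $d_i \geq 3$, we apply $s$ to the $i$th generator. This gives a bordism class of order $q_i$, and thus a $q_i$-pair $(Y_i,Z_i)$, whose fundamental chains define the map on $K_i$. By (iii) and Theorem~\ref{T:jung}, we may choose this pair to be positive when $d_i \geq 4$. Together with a base point, these maps give a chain homotopy equivalence
\begin{equation}\label{E:model}
C = \Z \oplus \bigoplus_i K_i \longrightarrow C_*(BP).
\end{equation}
The classes $1$, $y_i$ and $z_i$ form a basis of $H_*(BP;\F_2)$.

Let $\mathcal{W}$ be the standard free resolution of $\Z$ over $\si_2$, with generator $e_j$ in degree $j$. For a chain complex $K$ set $D(K) = \mathcal{W} \otimes_{\si_2} (K \otimes K)$. Since the shuffle map is equivariant, $D(C)$ computes the homology of $B(P \wr \si_2)$, compatibly with the inclusion of $P \times P$ and with the transfer to it.

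\begin{lemma}\label{L:D}
Let $K$ be one of the complexes $K_i$, with top degree $d$. The homology of $D(K)$ vanishes below degree $2d-2$, and is a cyclic two-group in each degree from there on. In degree $2d-2$ it comes from $K \otimes K$. In each higher degree it has order two, except possibly in degree $2d-1$ when $d$ is even.
\end{lemma}

\begin{proof}
The claims in degrees up to $2d-2$ are immediate. The homology consists of finite two-groups, as $K$ is acyclic once two is inverted. Modulo two the differential of $K$ vanishes, so the mod-two homology of $D(K)$ has the basis
$$ e_0 \otimes y \otimes z, \qquad e_j \otimes z \otimes z, \qquad e_j \otimes y \otimes y \qquad (j \geq 0). $$
It has rank one in degree $2d-2$ and rank two in each higher degree. By universal coefficients, the integral homology is cyclic in each degree. So it has order two in degree $m$ as soon as $\beta$ is non-zero in degree $m+1$.

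If $\Z[k]$ is a single generator in degree $k$, then $D(\Z[k])$ computes the shifted homology of $\si_2$ with coefficients twisted by $(-1)^k$. There $\beta e_j \neq 0$ whenever $j \geq 1$ and $j+k$ is even. The maps $\Z[d-1] \to K \to \Z[d]$ induce an injection and a surjection, respectively, on the mod-two homology of $D$. Consider degree $2d+j$ with $j \geq 0$. If $j+d$ is odd, the injection shows that $\beta(e_{j+2} \otimes z \otimes z) \neq 0$. If $j+d$ is even and $j \geq 1$, the surjection shows that $\beta(e_j \otimes y \otimes y) \neq 0$. Only $j = 0$ with $d$ even remains.
\end{proof}

\begin{example}
For $P = \si_2$ the degrees $d_i$ are $2,4,6,\ldots$. The exceptional groups in Lemma~\ref{L:D} are the summands $\Z/4$ in degrees $3,7,11,\ldots$ of the homology of the dihedral group of order eight.
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:two}]
For $P \times P'$, conditions (i) and (ii) follow from the K\"unneth theorem. To check (iii) we tensor the models (\ref{E:model}). The summands $K_i \otimes \Z$ and $\Z \otimes K'_j$ give classes from the two factors. Consider $K_i \otimes K'_j$, where by symmetry we may assume that $q_i$ divides $q'_j$. Its homology is generated by the two classes
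$$ z_i \otimes z'_j \qquad \text{and} \qquad (q'_j/q_i)\, y_i \otimes z'_j + (-1)^{d_i} z_i \otimes y'_j, $$
each of order $q_i$. If $q_i = 2$, then Corollary~\ref{C:ordertwo} applies in degrees at least three. Otherwise $d_i$ and $d'_j$ are both at least four, so both pairs are positive. The two classes are then represented by $Z_i \times Z'_j$ and by the bracket, which have positive scalar curvature.

We turn to $P \wr \si_2$. Its mod-two homology is spanned by classes from $P \times P$ and from the diagonal subgroup $P \times \si_2$, by Section~3 of \cite{Quil71}. This gives (ii). The complex $D(C)$ is the direct sum of $D(\Z)$, the complexes $D(K_i)$, and summands whose homology comes from $P \times P$. The reduced homology of $D(\Z)$ is killed by two. So Lemma~\ref{L:D} gives $2H_2(B(P \wr \si_2)) = 0$, and (i) follows.

Fix $m \geq 3$, and let $\Lambda$ be the set of $i$ such that $d_i$ is even and $2d_i - 1 = m$. By Lemma~\ref{L:D}, Corollary~\ref{C:ordertwo} and the case of products, all summands of $H_m(B(P \wr \si_2))$ consist of positive classes, except possibly the cyclic groups $E_i = H_m(D(K_i))$ with $i \in \Lambda$. For $j \in \Lambda$ define
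$$ \lambda_j : H_m(B(P \wr \si_2)) \longrightarrow \F_2 $$
by transferring to $P \times P$, reducing modulo two, and taking the coefficient of $y_j \otimes z_j$. This homomorphism vanishes on all summands other than $E_j$.

It suffices to find positive classes $x_i$, for $i \in \Lambda$, with $\lambda_j(x_i) = \delta_{ij}$. For then each $\lambda_j$ induces an isomorphism $E_j/2E_j \cong \F_2$, so the projections of the $x_i$ generate the finite two-group $\bigoplus_{j \in \Lambda} E_j$.

If $d_i \geq 4$, let $x_i$ be the class of the square of $(Y_i,Z_i)$. It is positive by Lemma~\ref{L:glue}, and its transfer is $y_i \otimes z_i + z_i \otimes y_i$. If $d_i = 2$, let $x_i$ be the class of the lens space $S^3/(\Z/4)$, mapped through the cyclic subgroup of order four in $\langle t_i \rangle \wr \si_2$. Its transfer is $\R P^3$, mapped through $(t_i,t_i)$. The component of this class in bidegree $(2,1)$ is $y_i \otimes z_i$, as required.
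\end{proof}

The trivial group is admissible. Combining Theorem~\ref{T:two} with Lemma~\ref{L:tree} and Theorem~\ref{T:jung}, we obtain the following.

\begin{corollary}\label{C:sylow}
If $P$ is a Sylow two-subgroup of a tree group and $m \geq 3$, then every class in $\OSO_m(BP)$ is positive.
\end{corollary}

\section{Odd primes through nearly free actions}

By a spin $G$-manifold we mean one for which the action is lifted to the spin structure. Thus $\OSp_m(BG)$ is the bordism group of closed free spin $G$-manifolds of dimension $m$.

\begin{definition}
A smooth action of $G$ is nearly free if, for each $g \neq 1$, every component of the fixed set of $g$ has codimension at least three. A class in $\OSp_m(BG)$ is nearly null if a free $G$-manifold which represents it bounds a compact nearly free spin $G$-manifold.
\end{definition}

Nearly null classes form a subgroup. By restricting and inducing actions, we see that they are preserved by transfer to a subgroup and by maps induced by injective homomorphisms. The next lemma is an equivariant relative of the theorem of Gajer \cite{Gaje87} and Carr \cite{Carr88} on boundaries of regular neighborhoods.

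\begin{lemma}\label{L:null}
Nearly null classes are positive.
\end{lemma}

\begin{proof}
Let $W$ be compact and nearly free, with free boundary. We use Mayer's special equivariant Morse functions \cite{Maye89}, as presented in Section~3 of \cite{Hank08}. They build $W$ from the empty set by handles $G \times_H (D^k \times D(\nu))$, where $\nu$ is a representation of $H$ and $H$ acts trivially on $D^k$. The handles with $H \neq 1$ may be attached first. Let $U$ be their union.

Because the action is nearly free, $\dim \nu \geq 3$ for each handle of $U$. So $\partial U$ arises from the empty manifold by equivariant surgeries of codimension at least three. Such surgeries preserve the existence of an invariant metric of positive scalar curvature, by Theorem~2 of \cite{Hank08}. The remaining handles are free, so attaching them does not change the singular set of the boundary. As $\partial W$ is free, so are $\partial U$ and the closure of $W \setminus U$. The latter is a free spin bordism from $\partial W$ to $\partial U$.
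\end{proof}

\begin{theorem}\label{T:odd}
If $G$ is a tree group and $p$ is an odd prime, then every $p$-torsion class in $\OSp_*(BG)$ is nearly null.
\end{theorem}

We prove this by removing the subgroup $(\si_p)^I$ of Lemma~\ref{L:tree}, after replacing $\si_p$ by the binary dihedral group $A \subset Sp(1)$ of order $4p$. This requires control of the universal $A$-covering as a family over its base.

For a space $X$, let $\N^A_*(X)$ be the bordism group of closed nearly free spin $A$-manifolds with an $A$-invariant map to $X$. A regular level set of an invariant function is transverse to all fixed sets, and so is again nearly free. Thus the usual argument \cite{CoFl64} makes $\N^A_*$ a homology theory. Cartesian product defines a pairing $\OSp_*(X) \otimes \N^A_*(\mathrm{pt}) \to \N^A_*(X)$.

The group $Sp(1)$ acts by right multiplication on the fibers of the tautological disk bundle over $\HH P^n$. This manifold has a unique spin structure, and the action lifts to it. Its boundary $S^{4n+3}$ is thus a free spin $A$-manifold. We set $X_n = S^{4n+3}/A$, so that $X_0 \subset X_1 \subset \cdots$ are closed spin manifolds with union $BA$.

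\begin{proposition}\label{P:universal}
For each $n$ there are a positive integer $c$ prime to $p$ and closed nearly free spin $A$-manifolds $W_k$ of dimension $4(n-k)$ such that
$$ c\,[S^{4n+3}] = \sum_{k=0}^n [X_k \times W_k] \quad \text{in } \N^A_{4n+3}(X_n). $$
\end{proposition}

\begin{proof}
Let $h_*$ be $\N^A_*$ localized at $p$, and let $\pi : X_n \to \HH P^n$ be the projection, with fiber $X_0$. We have $\pi_*[S^{4n+3}] = 0$, since the fixed sets in the disk bundle have codimension four. So it suffices to show that the kernel of $\pi_*$ on $h_*(X_n)$ is spanned by the classes $[X_k] \times w$ with $k \leq n$ and $w \in h_*(\mathrm{pt})$, and then to clear denominators. These classes do lie in the kernel, because $\OSp_*(\HH P^n)_{(p)}$ vanishes in odd degrees.

The abelianization of $A$ has order four, so $X_0$ is a $p$-local homology sphere. Hence
$$ h_*(X_0) = \big([\mathrm{pt}] \times h_*(\mathrm{pt})\big) \oplus \big([X_0] \times h_*(\mathrm{pt})\big), $$
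for any spin structure on $X_0$. This gives the case $n = 0$.

For $n > 0$, trivializing $\pi$ over the top cell identifies
$$ h_*(X_n,X_{n-1}) \to h_*(\HH P^n, \HH P^{n-1}) \quad \text{with} \quad h_{*-4n}(X_0) \to h_{*-4n}(\mathrm{pt}), $$
and sends $[X_n]$ to a fundamental class of $X_0$. Thus after we subtract a class $[X_n] \times w$, any element of the kernel comes from some $x \in h_*(X_{n-1})$. The map $h_*(\HH P^{n-1}) \to h_*(\HH P^n)$ is injective, since the classes $[\HH P^n] \times w$ map onto the relative group. So $\pi_* x = 0$, and induction completes the proof.
\end{proof}

We now raise this identity to the power $I$. The construction is a form of the power operation in cobordism \cite{tomD68}, and the argument is similar in spirit to the treatment of wreath products by Hopkins, Kuhn and Ravenel \cite{HKR00}.

\begin{proposition}\label{P:power}
Let $H$ be a finite group acting on a finite set $I$, and let $G = A^I \rtimes H$. Suppose that for every function $f$ on $I$ all $p$-torsion classes in $\OSp_*(BH_f)$ are nearly null. Then all $p$-torsion classes in $\OSp_*(BG)$ are nearly null.
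\end{proposition}

\begin{proof}
Fix a degree $m$, and let $X = X_n$ with $n > m$. The map $EH \times_H X^I \to BG$ is then an isomorphism on $\OSp_m$. So $\OSp_m(BG)$ is the bordism group of closed free spin $H$-manifolds $M$ of dimension $m$ with an equivariant map $\phi : M \to X^I$. Let $(M,\phi)$ represent a $p$-torsion class $x$.

Let $E$ be a closed nearly free spin $A$-manifold of dimension $4n+3$ with a smooth invariant map to $X$. Since $H$ acts freely on $M$, we can make $\phi$ transverse to $E^I \to X^I$ by an equivariant homotopy. The fiber product
$$ M(E) = M \times_{X^I} E^I $$
is a closed $G$-manifold of dimension $m$, on which there is an equivariant isomorphism
\begin{equation}\label{E:tangent}
TM(E) \oplus (TX \oplus \R)^I \cong TM \oplus (TE \oplus \R)^I.
\end{equation}
Elements outside $A^I$ have no fixed points on $M(E)$. An element of $A^I$ acts trivially on $M$ and $X^I$, so by (\ref{E:tangent}) its fixed set has the same codimension in $M(E)$ as in $E^I$. Thus $M(E)$ is nearly free.

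The permutation action of $H$ on $(\R^{4r})^I = (\HH^r)^I$ factors through the simply connected group $Sp(r|I|)$. This gives a preferred homomorphism $Spin(4r)^I \rtimes H \to Spin(4r|I|)$. So the $I$th power of a spin bundle of rank divisible by four has a natural equivariant spin structure, compatible with direct sums. As $TX \oplus \R$ and $TE \oplus \R$ have rank $4n+4$, equation (\ref{E:tangent}) makes $M(E)$ a spin $G$-manifold.

Up to nearly free spin bordism, $M(E)$ depends only on $x$ and on the class of $E$ in $\N^A_{4n+3}(X)$. For a bordism of $(M,\phi)$ this follows from the same fiber product. Given a bordism from $E_0$ to $E_1$, attach infinite cylinders to obtain a manifold $F$ with a proper invariant map to $X \times \R$, which is a product outside $X \times [0,1]$. Take $\phi$ transverse to the maps from both $E_0^I$ and $E_1^I$, and consider
$$ M \times [-1,2] \to X^I \times \R^I, \qquad (a,t) \mapsto (\phi(a), (t, \ldots, t)). $$
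Perturb this equivariantly, away from the ends, to be transverse to the map from $F^I$. The fiber product is compact and nearly free, and it is spin because $F$ and $X \times \R$ have dimension $4n+4$. It is a bordism from $M(E_0)$ to $M(E_1)$.

We apply this to the two sides of Proposition~\ref{P:universal}. The manifold $M(S^{4n+3})$ is a free $G$-manifold representing $x$. For $c$ copies of $S^{4n+3}$ we obtain its product with the $G$-set $\{1, \ldots, c\}^I$. This represents $Tx$, where $T$ is transfer followed by projection for the corresponding covering of $BG$.

For $E = \coprod_k X_k \times W_k$ we have $E^I = \coprod_f X^f \times W^f$. Here $f$ runs over the functions $I \to \{0, \ldots, n\}$, and $X^f = \prod_i X_{f(i)}$ and $W^f = \prod_i W_{f(i)}$. Take $\phi$ transverse to all $X^f$, and set $N_f = \phi^{-1}(X^f)$ and $G_f = A^I \rtimes H_f$. Then
$$ M(E) = \coprod_{f} G \times_{G_f} (N_f \times W^f), $$
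with one $f$ from each $H$-orbit. The ranks of $TX_k \oplus \R$ and $TW_k$ are divisible by four. So $N_f$ is a free spin $H_f$-manifold, $W^f$ is a spin $G_f$-manifold, and the spin structure on $N_f \times W^f$ is the product.

Sending $(M,\phi)$ to $N_f$ defines a homomorphism $\OSp_m(BG) \to \OSp_*(BH_f)$. Therefore the class of $N_f$ is $p$-torsion, and by hypothesis $N_f$ bounds a nearly free spin $H_f$-manifold $V_f$. The action of $G_f$ on $V_f \times W^f$ is nearly free: the factor $V_f$ takes care of elements outside $A^I$, and the factor $W^f$ takes care of the non-trivial elements of $A^I$. Hence $M(E)$ bounds a nearly free spin $G$-manifold, and $Tx$ is nearly null. By (C), every $p$-torsion class has the form $Tx$ for some $p$-torsion class $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:odd}]
We induct on the order of $G$. If it is prime to $p$, there is no $p$-torsion. Otherwise let $G' = (\si_p)^I \rtimes H$ be as in Lemma~\ref{L:tree}. The groups $H_f$ are tree groups of smaller order than $G$, so Proposition~\ref{P:power} applies to $\Gamma = A^I \rtimes H$.

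The quotient of $A$ by its center is the dihedral subgroup of order $2p$ in $\si_p$. So there is a homomorphism $\Gamma \to G$ which maps a Sylow $p$-subgroup $P$ of $\Gamma$ isomorphically to one of $G$. By (C), each $p$-torsion class of $G$ comes from $P$, and hence from a $p$-torsion class $x$ of $\Gamma$. Again by (C), $x$ is the image in $\Gamma$ of the transfer to $P$ of some $p$-torsion class of $\Gamma$. That transfer is nearly null. Since $P \to G$ is injective, its image in $\OSp_*(BG)$ is nearly null as well, and this is the class we began with.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bordism}(1) and (2), and of Theorem~\ref{T:nonspin}]
Statement (2) follows from Theorem~\ref{T:odd} and Lemma~\ref{L:null}. By (A), the odd torsion in $\OSO_m(BG)$ comes from that in $\OSp_m(BG)$, so it is positive too. The two-torsion and the summand $\OSO_m(\mathrm{pt})$ come from a Sylow two-subgroup, and are positive for $m \geq 3$ by Corollary~\ref{C:sylow}. This proves (1), and Theorem~\ref{T:surgery} then gives Theorem~\ref{T:nonspin}.
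\end{proof}

\section{Torus bundles and the Yamabe invariant}

\begin{definition}
A closed manifold is torus-fibered if it is the total space of a smooth bundle whose fiber is a flat torus of positive dimension and whose structure group is a finite group of isometries.
\end{definition}

Such a manifold has metrics which are locally products, and shrinking the fibers sends the volume to zero without changing the scalar curvature. In dimension $m \geq 3$, H\"older's inequality gives $\sigma(M) \geq -(\int |\mathrm{scal}_g|^{m/2} \, d\mathrm{vol}_g)^{2/m}$ for every metric $g$. So each component of a torus-fibered manifold has non-negative Yamabe invariant.

\begin{proposition}\label{P:torus}
Let $H$ be a finite group acting on a finite set $I$, and let $G = (\si_2)^I \rtimes H$. Then $\OSp_m(BG)$ is generated by the image of $\OSp_m(BH)$ and by torus-fibered manifolds.
\end{proposition}

\begin{proof}
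We model $BG$ by $EH \times_H (\R P^\infty)^I$. Let $F_r$ be the subspace in which at most $r$ coordinates differ from a base point $*$, so that $F_0 = BH$. By descending induction on $r$, it suffices to show that for $r \geq 1$ each class in $\OSp_m(F_r,F_{r-1})$ is the image of a closed torus-fibered spin manifold over $F_r$.

Choose a hyperplane $\Pi \subset \R P^\infty$ which misses $*$. Projection from $*$ exhibits $\R P^\infty$ as the Thom space of a line bundle $L$ over $\Pi$. Hence $F_r/F_{r-1}$ is the Thom space of the bundle $\xi = \bigoplus_{i \in J} L_i$ over
$$ B_r = EH \times_H \coprod_{J \subset I,\ |J| = r} \Pi^J. $$
By transversality, a class in $\OSp_m(F_r,F_{r-1})$ is given by a closed $(m-r)$-manifold $B$ over $B_r$ with a spin structure on $TB \oplus \xi$.

Let $M \to B$ be the bundle whose fiber is the product over $i \in J$ of the one-point compactifications of the lines $L_i$. It is torus-fibered, with structure group $\si_2 \wr \si_r$. Each compactified line is a projective line through $*$. So $M$ maps to $F_r$, and the complement of the total space of $\xi$ maps to $F_{r-1}$. The structure group acts on the torus by group automorphisms, so the vertical tangent bundle of $M$ is the pull-back of $\xi$. Thus $TM$ is the pull-back of $TB \oplus \xi$, and it inherits a spin structure. The class of $M$ maps to the given relative class.
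\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bordism}(3)]
We induct on the order of $G$. For the trivial group, every class has a simply connected representative, whose Yamabe invariant is non-negative by \cite{Pete00}. A non-trivial tree group has even order, so by Lemma~\ref{L:tree} its Sylow two-subgroup is $(\si_2)^I \rtimes H$ for a smaller tree group $H$. The odd torsion of $\OSp_m(BG)$ is positive, while the two-torsion and the summand $\OSp_m(\mathrm{pt})$ come from this Sylow subgroup. Proposition~\ref{P:torus} and the inductive hypothesis for $H$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:spin}]
That $\sigma(M) \geq 0$ follows from Theorem~\ref{T:bordism}(3) and Theorem~\ref{T:surgery}.

Positive scalar curvature lifts to coverings. For the converse we use the transfer as in \cite{KwSc90}. Let $G = \pi_1 M$, and let $Q$ be the quotient of $\OSp_m(BG)$ by the positive classes. The splitting in (A) is induced by homomorphisms of groups, so it passes to $Q$. The summand coming from a point embeds in $KO_m(\mathrm{pt})$ by Stolz's theorem \cite{Stol92}, and the other summand is a finite two-group by Theorem~\ref{T:bordism}(2). Thus $Q$ embeds in $Q_{(2)}$.

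Let $T$ be transfer to a Sylow two-subgroup followed by projection. By (C) it induces a surjective endomorphism of the finitely generated $\Z_{(2)}$-module $Q_{(2)}$, which is therefore injective. If the covering space of $M$ has positive scalar curvature, then $T[M] = 0$ in $Q$. So $[M] = 0$ in $Q$, and $M$ admits positive scalar curvature by Theorem~\ref{T:surgery}.
\end{proof}

\end{document}
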